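\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\def\RR{{\mathbb R}}
\def\Tr{\operatorname{Tr}}
\def\ran{\operatorname{ran}}
\def\adj{\operatorname{adj}}
\def\ii{\mathrm{i}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cX{{\mathcal X}}
\def\eps{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Optimal Dilution of Local Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aharonov and Zhou asked whether a general $k$-local Hamiltonian on $n$ qubits can be diluted: can its ground space and spectral gap be reproduced, with ancillas and a small error, by $o(n^k)$ local terms? We prove that for gapped Hamiltonians the number of terms needed at interaction strength $J$ is, in the worst case, of order
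$$\frac{n^k\log n}{\log (nJ)}+\sqrt{n^k\log n}.$$
Dilution is therefore impossible in general at bounded or polynomial strength, and always possible at superpolynomial strength. The lower bound is unconditional and holds for Hamiltonians with a unique ground state. The upper bound is explicit and simulates the whole spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Definition}

\subsection{Motivation}
This paper determines how many local terms it takes to reproduce the bottom of the spectrum of a local Hamiltonian. Fix $k\geq 2$ and consider an operator on $n$ qubits of the form
\begin{equation}\label{eq:H}
H=\sum_{S\subseteq[n],\ |S|=k}H_S,\qquad \|H_S\|\leq 1,
\end{equation}
where $H_S$ is Hermitian and acts on the qubits in $S$. Its {\em gap} is the difference between its two smallest distinct eigenvalues.

In adiabatic computation, and in the study of phases of matter, one often needs only the ground space and the gap. This leaves a great deal of freedom. One may change the excited states, add ancillas, and use interactions that do not occur in $H$ at all. Aharonov and Zhou \cite{AZ} call the result a {\em gap-simulator}, and they call it a {\em diluter} if it has asymptotically fewer terms than $H$. They left the following question open \cite[\S 1.2]{AZ}.

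\begin{quote}
\textbf{Dilution Problem.} Does a general local Hamiltonian have a diluter, with bounded or with large interaction strength?
\end{quote}

The interesting case is the dense one, in which $H$ has $\Theta(n^k)$ terms and a diluter has $o(n^k)$. It is tempting to answer by counting, but there are two obstacles. First, a simulator with $M$ terms already carries about $M\log n$ bits in the locations of its terms. A family of $2^{O(n^k)}$ ground states, one bit for each term of $H$, can thus only force $M\gtrsim n^k/\log n$, which does not exclude dilution. Second, once the strength is large, a single coupling constant can carry many bits. We will overcome the first obstacle and show that the second is real.

\subsection{Gap-Simulation}
A Hamiltonian is {\em $q$-local with $M$ terms and strength $J$} if it is a sum of at most $M$ Hermitian operators, each acting on at most $q$ sites and having norm at most $J$. We always take $J\geq1$. A simulator may have any number of sites, each of dimension at most $d$. The following definitions are those of \cite{AZ}.

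\begin{definition}\label{def:sim}
Let $H$ have ground space projector $P$ and gap $\gamma$. Let $\tilde H$ have smallest eigenvalue $\tilde E$, and let $\tilde P$ be its spectral projector for $[\tilde E,\tilde E+\gamma)$. Let $V$ be an isometry from the $n$ qubits and an ancilla system into the sites of $\tilde H$.
\begin{enumerate}
\item $\tilde H$ {\bf gap-simulates} $H$ with encoding $V$ and {\bf incoherence} $\eps$ if $\|\tilde P-V(P\otimes P_{\rm anc})V^*\|\leq\eps$ for some projector $P_{\rm anc}$.
\item It does so with {\bf unfaithfulness} $\eps$ if $\|\tilde P-V(P\otimes I)V^*\tilde P\|\leq\eps$.
\item The {\bf energy spread} is $w$ if $\tilde H\leq \tilde E+w\gamma$ on $\ran\tilde P$.
\item $V$ is {\bf localized} if it is a circuit of bounded depth whose gates act on boundedly many sites, or a tensor product of $n$ isometries, the $i$th of which maps qubit $i$ and some ancillas into boundedly many sites. In the second case any further sites are ancillas.
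\end{enumerate}
\end{definition}

Since $P\otimes P_{\rm anc}\leq P\otimes I$, condition (1) implies condition (2). Our lower bound applies to a notion that is weaker still.

\begin{definition}\label{def:carry}
A {\bf low state} of $\tilde H$ is a density matrix supported on the eigenspaces with eigenvalues in $[\tilde E,\tilde E+1)$. A {\bf decoder} $\cD$ with $G$ gates applies $G$ quantum channels, each with at most $q$ input sites and at most $q$ output sites, and then discards all but $n$ qubits. The pair $(\tilde H,\cD)$ {\bf carries} a unit vector $g$ with fidelity $\kappa$ if
$$\bra g\cD(\rho)\ket g\geq\kappa\qquad\text{for every low state }\rho.$$
If $\tilde H$ is $q$-local with $M$ terms, the {\bf size} of the pair is $M+G+n$.
\end{definition}

\begin{lemma}\label{lem:decoder}
Suppose $H$ has a unique ground state $g$ and gap at least $1$, and $\tilde H$ gap-simulates $H$ with a localized encoding and unfaithfulness $\eps$. Then, after enlarging $q$ to a suitable constant, there is a decoder $\cD$ with $O(n)$ gates such that $(\tilde H,\cD)$ carries $g$ with fidelity $1-\eps^2$.
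\end{lemma}

Implied constants may depend on $k$, $q$, $d$, the bounds in Definition~\ref{def:sim}(4), and any error parameter that is declared fixed. They never depend on $n$ or $J$, and $n$ is assumed to be large.

\subsection{Summary of Results and Organization of Paper}
Our main result answers the Dilution Problem for gapped Hamiltonians at every strength.

\begin{theorem}\label{thm:main}
Fix $k\geq2$, $q\geq 2k+6$, $d\geq2$ and $0<\eps<1$. Let $M(n,J)$ be the least $M$ such that every Hamiltonian \eqref{eq:H} with gap at least $1$ has a $q$-local gap-simulator with $M$ terms, strength $J$, a localized encoding, energy spread $\eps$ and incoherence $\eps$. Then, uniformly in $J\geq1$,
$$M(n,J)=\Theta\left(\frac{n^k\log n}{\log(nJ)}+\sqrt{n^k\log n}\right).$$
The same holds with unfaithfulness in place of incoherence.
\end{theorem}

In particular, $M(n,J)=o(n^k)$ if and only if $\log J/\log n\to\infty$. Table~\ref{tab:regimes} lists some special cases. The lower bound holds for every fixed $q$ and needs no assumption on the energy spread. The upper bound uses qubits and the identity encoding.

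\begin{table}[h]
\begin{tabular}{c|c}
strength $J$ & order of $M(n,J)$\\ \hline
bounded or polynomial & $n^k$\\
$n^{\log n}$ & $n^k/\log n$\\
$\exp(n^a)$, \ $0<a\leq k/2$ & $n^{k-a}\log n$\\
at least $\exp\big(\sqrt{n^k\log n}\big)$ & $n^{k/2}\sqrt{\log n}$
\end{tabular}
\caption{The number of terms needed in the worst case.}\label{tab:regimes}
\end{table}

Section~\ref{sec:examples} presents the two mechanisms behind the theorem in exactly solvable examples. Section~\ref{sec:geometry} contains a structure theorem for a family of gapped Hamiltonians whose ground states hold $\Omega(\log n)$ bits per term, together with a bound on the set of states that small simulators can carry. Section~\ref{sec:bounds} states the two halves of Theorem~\ref{thm:main} in stronger forms. The proofs are collected in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} gives some consequences and the questions that remain.

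\subsection{Related Work}
The closest work is \cite{AZ}. It shows that reducing the {\em degree} of a Hamiltonian to a constant is impossible in general at bounded strength, and possible at polynomial strength if the gap is at least inverse polynomial. For the number of terms it gives two partial results.
\begin{enumerate}
\item A particular Hamiltonian cannot be diluted with zero incoherence, or with sufficiently small inverse polynomial incoherence. The argument does not reach constant error, and that Hamiltonian is shown to have a coherent diluter of polynomial strength.
\item Unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, no efficient classical algorithm finds diluters in general. This says nothing about their existence.
\end{enumerate}
The second result is phrased for arbitrary $J$, so it may seem to conflict with our explicit diluters. It rests on a theorem of Dell and van Melkebeek \cite{DM} about the number of {\em bits} in the output, and it has to be read as a statement about terms with short descriptions. Our diluters have few terms with long descriptions, and they do not compress $H$.

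Recent work on Hamiltonian sparsification \cite{BBP,BBKP} keeps and reweights a subset of the original terms. It gives nearly linear sparsifiers for several classes, and $\Omega(n^k)$ lower bounds for others. Those lower bounds do not apply once new terms or ancillas are allowed.

We use several known ideas. Counting arguments for quantum circuits go back to Knill \cite{Knill}, and the use of sign patterns \cite{Warren,PR} to control unbounded real parameters follows Goldberg and Jerrum \cite{GJ}. That a well-spread composite particle behaves like a boson is familiar in physics, see for instance \cite{Law}; we prove the operator estimates that we need. Our diluters are history state Hamiltonians \cite{KSV} on a graph labelled by unitaries \cite{BCO}, combined with idling \cite{AZ} and first order perturbation theory \cite{BH}. Storing a long description in one phase is an idea of Cubitt, Perez-Garcia and Wolf \cite{CPW}, used for universal simulation in \cite{KPBC}. There the digits are written out on a tape, which costs at least one site per bit. Our construction reads them without writing them out. For universal simulators in general we refer to \cite{CMP,ZA}.

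\section{Two Concrete Examples}\label{sec:examples}

\subsection{A Displaced Oscillator}\label{ex:osc}
Take $D$ bosonic modes $a_1,\dots,a_D$, a unit vector $\xi\in\RR^D$ and a number $\theta\geq1$. The Hamiltonian
$$\sum_{i=1}^D (a_i-\theta\xi_i)^*(a_i-\theta\xi_i)$$
has gap $1$, however large $\theta$ is. Its ground state is a coherent state, and the ground states for $\xi$ and $\zeta$ have overlap $\exp(-\theta^2|\xi-\zeta|^2/2)$. The ground state therefore determines $\xi$ to within about $1/\theta$, and so it holds about $\log\theta$ bits per coefficient.

If $\theta$ is a small power of $n$, this is the factor $\log n$ that was missing from the count. The difficulty is that we need $D\approx n^k$ modes and have only $n$ qubits.

\subsection{A Doubling Chain}\label{ex:chain}
Take $b$ sites holding digits $d_0,\dots,d_{b-1}\in\{0,1,2\}$, and put $t=\sum_h2^hd_h$. An {\em increment} raises $d_0$ by one. A {\em carry} replaces $(d_h,d_{h+1})=(2,e)$ by $(0,e+1)$, where $e\in\{0,1\}$, and leaves $t$ unchanged. For an angle $\phi$, the quadratic form
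$$\sum_{\text{increments }x\to y}|\Psi(y)-e^{\ii\phi}\Psi(x)|^2+\sum_{\text{carries }x\to y}|\Psi(y)-\Psi(x)|^2$$
defines a $2$-local Hamiltonian with $O(b)$ terms, of which only those on site $0$ involve $\phi$. Its ground state has amplitudes proportional to $e^{\ii t\phi}$, so it is the product state
$$\bigotimes_{h=0}^{b-1}\frac{\ket0+e^{\ii2^h\phi}\ket1+e^{\ii2^{h+1}\phi}\ket2}{\sqrt3}.$$
On site $h$, the observable $\ket0\bra1+\ket1\bra0$ has expectation $\frac23\cos(2^h\phi)$. Thus site $h$ sees the binary expansion of $\phi/2\pi$ shifted by $h$ places. If $\phi/2\pi=0.001\,010\,011$, then sites $0$, $3$ and $6$ display the three numbers $0.001$, $0.010$ and $0.011$, each to three binary places.

One coupling constant can therefore store many coefficients. The price is a gap that may be exponentially small in $b$, which has to be compensated by the strength.

\section{The Geometry of Gapped Ground States}\label{sec:geometry}

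\subsection{Main Structure Theorem}
We imitate the oscillator of \S\ref{ex:osc} with one mode for each $k$-set of qubits. Write basis states as $\ket X$, where $X\subseteq[n]$ is the set of qubits equal to $1$, and let $N\ket X=|X|\,\ket X$. For a $k$-set $S$ let $\sigma_S=\prod_{i\in S}\ket0\bra1_i$. Put
$$D=\binom nk,\qquad \theta=n^{1/(100(k+6))},\qquad\eta=\theta^{-2k-1}.$$
For a unit vector $\xi\in\RR^D$, indexed by $k$-sets, define $A_\xi=\sum_S\xi_S\sigma_S$ and
\begin{equation}\label{eq:K}
H_\xi=2K_\xi,\qquad K_\xi=N-k\theta(A_\xi+A_\xi^*)+\eta\binom Nk.
\end{equation}
The last term equals $\eta\sum_S\sigma_S^*\sigma_S$, so it is $k$-local. Its role is to suppress states with many ones, where the analogy with bosons fails.

\begin{definition}
For $1\leq r<k$, let $F_r(\xi)$ be the matrix with rows indexed by $r$-sets $I$ and columns by $(k-r)$-sets $R$, whose entry is $\xi_{I\cup R}$ if $I\cap R=\emptyset$ and $0$ otherwise. A unit vector $\xi$ is {\bf flat} if
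$$\max_S|\xi_S|\leq\frac{\log n}{\sqrt D}\qquad\text{and}\qquad\|F_r(\xi)\|\leq n^{-1/8}\quad\text{for all }1\leq r<k.$$
\end{definition}

\begin{lemma}\label{lem:flat}
A uniformly random unit vector in $\RR^D$ is flat with probability $1-o(1)$.
\end{lemma}

\begin{theorem}\label{thm:structure}
If $\xi$ is flat, then $H_\xi$ has the form \eqref{eq:H}, a unique ground state $g_\xi$, and gap at least $1$. Moreover, uniformly over flat $\xi$ and $\zeta$,
$$|\langle g_\xi,g_\zeta\rangle|=\exp\left(-\tfrac12\theta^2|\xi-\zeta|^2\right)+o(1).$$
\end{theorem}

It follows that no single state is close to many of the $g_\xi$.

\begin{corollary}\label{cor:spread}
Fix $\kappa>0$. There is $c_1>0$ such that for every $n$-qubit density matrix $\rho$ and a uniformly random unit vector $\xi$,
$$\mathbb P\big(\xi\text{ is flat and }\bra{g_\xi}\rho\ket{g_\xi}\geq\kappa\big)\leq\exp(-c_1n^k\log n).$$
\end{corollary}

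\subsection{The States Carried by Small Simulators}
On the other side, the outputs of all pairs of a given size lie near a small set. This remains true with no bound on the strength, because a pair of size $s$ involves only $O(s)$ sites.

\begin{theorem}\label{thm:cover}
Fix $0<\tau<1$. For every integer $s\geq n$ and every $J\in[1,\infty]$, there is a set $\cN$ of $n$-qubit density matrices with
$$\log|\cN|\leq Cs\min\{\log(sJ),\,s\}$$
and the following property. Every pair $(\tilde H,\cD)$ of size at most $s$ and strength $J$ has a low state $\rho$ such that $\cD(\rho)$ is within trace norm $\tau$ of a member of $\cN$. Here $C$ depends only on $q$, $d$ and $\tau$.
\end{theorem}

\section{Bounds on the Number of Terms}\label{sec:bounds}

Section~\ref{sec:geometry} can be summarized as follows.

\begin{quote}
\textbf{Counting Principle.} A gapped ground state can hold $n^k\log n$ bits. Each term of a simulator with $M$ terms and strength $J$ supplies about $\min\{\log(nJ),M\}$ of them.
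\end{quote}

The next two subsections turn this into matching bounds.

\subsection{Hamiltonians That Cannot Be Diluted}

\begin{theorem}\label{thm:lower}
Fix $k\geq2$, $q$, $d$ and $\kappa>0$. There is $c>0$ such that a uniformly random unit vector $\xi$ has the following property with probability $1-o(1)$. It is flat, and for every $J\geq1$, every pair of strength $J$ that carries $g_\xi$ with fidelity $\kappa$ has size at least
$$c\left(\frac{n^k\log n}{\log(nJ)}+\sqrt{n^k\log n}\right).$$
\end{theorem}

At polynomial strength, this rules out dilution even if the decoder is an arbitrary circuit with $o(n^k)$ gates and the fidelity is only one percent.

\subsection{Diluters of Large Strength}
The upper bound packs $r$ coefficients of $H$ into each of $O(n^k/r)$ angles, and reads all the angles with a single doubling chain. It needs no assumption on the spectrum.

\begin{theorem}\label{thm:upper}
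Let $H$ be $k$-local on $n$ qubits with $\|H\|\leq\Lambda$, where $\Lambda\geq1$. Let $0<\eps<1$, put $\ell=\lceil\log_2(n\Lambda/\eps)\rceil$, and let $1\leq r\leq n^k$. There is a $(2k+6)$-local Hamiltonian $\tilde H$ on the $n$ qubits and $O(n+r\ell)$ ancilla qubits, with
$$O(n^k/r+r\ell+n)\ \text{ terms}\qquad\text{and}\qquad\text{strength }\ 2^{O(r\ell)},$$
and an isometry $\tilde T$ from the $n$ qubits onto an invariant subspace of $\tilde H$, such that
\begin{enumerate}
\item $\|\tilde T-T_0\|\leq\eps$, where $T_0\psi=\psi\otimes\ket{0\cdots0}$,
\item $\|\tilde T^*\tilde H\tilde T-H\|\leq\eps$,
\item $\tilde H\geq\Lambda$ on the orthogonal complement of $\ran\tilde T$.
\end{enumerate}
The implied constants depend only on $k$.
\end{theorem}

\begin{corollary}\label{cor:gap}
Let $H$ have the form \eqref{eq:H} and gap $\gamma$. Let $0<\eps<1$, put $\ell=\lceil\log_2(n/(\eps\min\{\gamma,1\}))\rceil$, and let $1\leq r\leq n^k$. Then $H$ has a $(2k+6)$-local gap-simulator with the identity encoding, incoherence $\eps$, energy spread $\eps$, $O(n^k/r+r\ell+n)$ terms and strength $2^{O(r\ell)}$.
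\end{corollary}

Taking $r\approx\sqrt{n^k/\ell}$ shows that, for fixed $\eps$, every $H$ with gap $\exp(-o(n^k))$ or larger has a diluter. This includes all gaps of size $2^{-O(n)}$.

\section{Proofs}\label{sec:proofs}

\subsection*{Proof of Lemma~\ref{lem:decoder}}
Let $R=V(\ket g\bra g\otimes I)V^*$, which is a projector. Every unit vector $\psi\in\ran\tilde P$ satisfies $\|\psi-R\psi\|\leq\eps$. Since the gap is at least $1$, low states are supported on $\ran\tilde P$. Hence $\Tr(\rho R)\geq1-\eps^2$ for every low state $\rho$.

If $V$ is a circuit of bounded depth, then only the $O(n)$ gates in the light cone of the $n$ qubits contribute to $R$. Let $\cD$ invert these gates and keep the $n$ qubits. Then $\bra g\cD(\rho)\ket g=\Tr(\rho R)$.

If $V$ is a tensor product of isometries $V_i$, let the $i$th gate of $\cD$ be the channel
$$\rho\mapsto\Tr_{\rm anc}(V_i^*\rho V_i)+\Tr\big((I-V_iV_i^*)\rho\big)\ket0\bra0.$$
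Expanding the product of these channels writes $\bra g\cD(\rho)\ket g$ as a sum of nonnegative numbers, one of which is $\Tr(\rho R)$. \qed

\subsection*{Proof of Lemma~\ref{lem:flat}}
The standard bound $\mathbb P(|\xi_S|>t/\sqrt D)\leq2e^{-t^2/2}$ and a union bound give the first condition. For the second, write $F=F_r(\xi)$. Then
$$\|F\|^4\leq\Tr(FF^\top)^2=\sum\xi_{I\cup R}\,\xi_{I'\cup R}\,\xi_{I'\cup R'}\,\xi_{I\cup R'},$$
where all four unions are disjoint unions. By sign symmetry, a summand has mean zero unless the four sets are equal in pairs. This forces $I=I'$, or $R=R'$, or $I\cup R=I'\cup R'$. There are $O(n^{2k-1})$ such summands, and each has mean at most $\mathbb E\,\xi_S^4\leq3/D^2$. Thus $\mathbb E\|F\|^4=O(1/n)$, and Markov's inequality gives $\mathbb P(\|F\|>n^{-1/8})=O(n^{-1/2})$. \qed

\subsection*{Proof of Theorem~\ref{thm:structure}}
Distribute $N$ evenly over the $k$-sets. The term of $K_\xi$ on a set $S$ then has norm at most $k/\binom{n-1}{k-1}+k\theta|\xi_S|+\eta=o(1)$, so $H_\xi$ has the form \eqref{eq:H}.

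Let $\cH_j$ be the eigenspace $N=j$. Put
$$m=\lceil\theta^7\rceil,\qquad\mu=m^kn^{-1/9},\qquad\cL=\cH_0\oplus\dots\oplus\cH_m.$$
Our choice of $\theta$ gives
\begin{equation}\label{eq:small}
m^6\mu=O(n^{7/100-1/9})=o(1).
\end{equation}
All estimates below are uniform over flat vectors.

\smallskip
\emph{Step 1: approximate commutation relations.} We claim that for flat $\xi$ and $\zeta$,
\begin{equation}\label{eq:ccr}
\big\|[A_\zeta,A_\xi^*]-\langle\xi,\zeta\rangle\big\|\leq\mu\qquad\text{on }\cH_j,\quad j\leq m.
\end{equation}
Let $|X|=|Y|=j$, and put $I=Y\setminus X$, $I'=X\setminus Y$ and $r=|I|=|I'|$. If $r>k$, the $(Y,X)$ entry of the commutator is zero. If $r\leq k$, it is
$$\sum_{R\cap(X\cup Y)=\emptyset}\xi_{I\cup R}\,\zeta_{I'\cup R}-\sum_{R\subseteq X\cap Y}\xi_{I\cup R}\,\zeta_{I'\cup R},$$
where $R$ runs over $(k-r)$-sets. For $r=k$ the two sums cancel.

For $r<k$, compare this entry with the sum $\Sigma_{I,I'}$ of $\xi_{I\cup R}\zeta_{I'\cup R}$ over all $R$ disjoint from $I\cup I'$. The difference involves only sets $R$ that meet $X\cap Y$, and there are at most $mn^{k-r-1}$ of these. So the difference is $O(mn^{-r-1}\log^2n)$. For fixed $X$ there are at most $(mn)^r$ sets $Y$ with a given $r$. The differences in one column therefore have total absolute value $O(m^kn^{-1}\log^2n)$.

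For $r=0$ we have $\Sigma_{\emptyset,\emptyset}=\langle\xi,\zeta\rangle$. For $1\leq r<k$, the number $\Sigma_{I,I'}$ is an entry of $F_r(\xi)F_r(\zeta)^\top$. Each row of $F_r(\zeta)$ has Euclidean norm $O(n^{-r/2}\log n)$, so by Cauchy--Schwarz,
$$\sum_I|\Sigma_{I,I'}|\leq n^{r/2}\,\|F_r(\xi)\|\cdot O(n^{-r/2}\log n)=O(n^{-1/8}\log n).$$
For fixed $X$ there are at most $m^r$ choices of $I'$. Hence every column of the matrix in \eqref{eq:ccr} has absolute sum $O(m^kn^{-1/8}\log n)\leq\mu$. The same holds for the rows by symmetry, and the Schur test proves \eqref{eq:ccr}.

\smallskip
\emph{Step 2: an exact oscillator.} Fix a flat $\xi$ and write $A=A_\xi$. Let $B$ equal $A$ on $\cL$ and $0$ on $\cL^\perp$. We construct an operator $a$ on $\cL$ that is close to $B$ and satisfies the commutation relation exactly below the cutoff.

By \eqref{eq:ccr}, $AA^*\geq1-\mu>0$ on $\cL$. So for $k\leq j\leq m$, the map
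$$W_j=A^*(AA^*)^{-1/2}:\cH_{j-k}\to\cH_j$$
is an isometry. Define $\nu_j$ on $\cH_j$ by $\nu_j=0$ for $j<k$ and
$$\nu_j=W_j(\nu_{j-k}+1)W_j^*\qquad\text{for }k\leq j\leq m.$$
Put $\nu=\bigoplus_j\nu_j$. Let $a^*=W_j(\nu_{j-k}+1)^{1/2}$ on $\cH_{j-k}$, and let $a^*=0$ on $\cH_j$ for $j>m-k$. Then
$$a^*a=\nu,\qquad\nu a^*=a^*(\nu+1),\qquad aa^*=\nu+1\ \text{ on }\cH_j\text{ for }j\leq m-k.$$
By induction, the eigenvalues of $\nu_j$ are integers in $[0,j/k]$, and $j/k$ is a simple eigenvalue when it is an integer. Thus $N-k\nu$ has nonnegative integer eigenvalues and commutes with $a$ and $a^*$. Its kernel has the orthonormal basis
$$v_t=\frac{(a^*)^t\ket\emptyset}{\sqrt{t!}}\in\cH_{kt},\qquad0\leq t\leq t_*:=\lfloor m/k\rfloor.$$

On $\cH_j$ with $j\geq k$ we have $A^*A=W_j(AA^*)W_j^*$. Together with \eqref{eq:ccr}, this gives
$$\|A^*A-\nu\|_{\cH_j}=\|AA^*-\nu-1\|_{\cH_{j-k}}\leq\|A^*A-\nu\|_{\cH_{j-k}}+\mu.$$
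Both $A^*A$ and $\nu$ vanish on $\cH_j$ for $j<k$, so all these norms are at most $m\mu$. Now $A^*=W_j(AA^*)^{1/2}$ on $\cH_{j-k}$, and positive operators satisfy $\|Q_1^{1/2}-Q_2^{1/2}\|\leq\|Q_1-Q_2\|^{1/2}$. We conclude that
\begin{equation}\label{eq:close}
\|a-B\|\leq\sqrt{m\mu}.
\end{equation}

\smallskip
\emph{Step 3: states with many ones.} For any vector $\psi$, Cauchy--Schwarz gives
$$|(A^*\psi)(Z)|^2\leq\binom{|Z|}k\sum_{S\subseteq Z}\xi_S^2\,|\psi(Z\setminus S)|^2.$$
Summing over $|Z|=j$ shows that $A^*:\cH_{j-k}\to\cH_j$ has squared norm at most $\binom jk$. Hence $A^*A\leq\binom Nk$.

Let $\Pi$ be the projector onto $N>m-k$. The range of $A-B$ lies in that of $\Pi$, so
$$2k\theta\,|\langle\psi,(A-B)\psi\rangle|\leq\frac\eta2\|(A-B)\psi\|^2+\frac{2k^2\theta^2}\eta\|\Pi\psi\|^2.$$
The first term on the right is at most $\frac\eta2\langle\psi,\binom Nk\psi\rangle$. So is the second, because $\eta^2\binom{m-k+1}k=\Omega(\theta^{3k-2})$ exceeds $4k^2\theta^2$. Therefore
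\begin{equation}\label{eq:compare}
K_\xi\geq N-k\theta(B+B^*).
\end{equation}

\smallskip
\emph{Step 4: the gap.} The right side of \eqref{eq:compare} preserves $\cL$ and is positive on $\cL^\perp$. By \eqref{eq:small} and \eqref{eq:close}, on $\cL$ it is within $2k\theta\sqrt{m\mu}=o(1)$ of
$$N-k\theta(a+a^*)=-k\theta^2+K^0,\qquad K^0:=(N-k\nu)+k(a-\theta)^*(a-\theta).$$
The operator $K^0$ is nonnegative and preserves the span of the $v_t$. On the orthogonal complement of this span it is at least $1$. On the span itself, it is $k$ times a compression of the displaced oscillator, whose eigenvalues are $0,1,2,\dots$. So the second eigenvalue of $K^0$ is at least $1$. By the min-max principle, the two smallest eigenvalues of $K_\xi$, counted with multiplicity, satisfy
$$\lambda_1\geq-k\theta^2-o(1),\qquad\lambda_2\geq-k\theta^2+1-o(1).$$

Let $p_t=e^{-\theta^2}\theta^{2t}/t!$ and $u_\xi=\sum_{t\leq t_*}\sqrt{p_t}\,v_t$. Markov's inequality gives $\sum_{t\geq t_*}p_t=O(\theta^{-5})$. In particular $\|u_\xi\|^2=1-O(\theta^{-5})$. Since $(a-\theta)u_\xi=-\theta\sqrt{p_{t_*}}\,v_{t_*}$, we have $\langle u_\xi,K^0u_\xi\rangle=o(1)$. Also
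$$\eta\Big\langle u_\xi,\binom Nku_\xi\Big\rangle\leq\eta\sum_tp_t(kt)^k=O(\eta\theta^{2k})=o(1).$$
As $u_\xi\in\cL$, it follows that $\langle u_\xi,(K_\xi+k\theta^2)u_\xi\rangle=o(1)$. Hence $\lambda_1=-k\theta^2+o(1)$, and $H_\xi=2K_\xi$ has a unique ground state and gap at least $2-o(1)$. With a suitable choice of phase, $\|g_\xi-u_\xi\|=o(1)$.

\smallskip
\emph{Step 5: overlaps.} Let $\xi$ and $\zeta$ be flat and put $c=\langle\xi,\zeta\rangle$. We label the objects of Step 2 by $\xi$ or $\zeta$. By \eqref{eq:ccr}, \eqref{eq:close} and $\|a_\xi\|,\|a_\zeta\|\leq\sqrt m$,
$$\big\|[a_\zeta,a_\xi^*]-c\big\|\leq\mu'=O(m\sqrt\mu)\qquad\text{on }\cH_j,\quad j\leq m-k.$$
Put $e_0=0$ and $e_t=a_\zeta v_t^\xi-c\sqrt t\,v_{t-1}^\xi$. For $t<t_*$,
$$\sqrt{t+1}\,e_{t+1}=a_\xi^*e_t+\big([a_\zeta,a_\xi^*]-c\big)v_t^\xi.$$
For $t\geq1$ the vector $e_t$ lies in $\cH_{k(t-1)}$, where $a_\xi^*$ has norm at most $\sqrt t$. By induction, $\|e_t\|\leq t\mu'$. Consequently
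$$\langle v_t^\zeta,v_t^\xi\rangle=t^{-1/2}\langle v_{t-1}^\zeta,a_\zeta v_t^\xi\rangle=c\,\langle v_{t-1}^\zeta,v_{t-1}^\xi\rangle+O(\sqrt t\,\mu').$$
Since $|c|\leq1$, we get $\langle v_t^\zeta,v_t^\xi\rangle=c^t+O(m^3\sqrt\mu)$, and the error is $o(1)$ by \eqref{eq:small}. Finally,
$$\langle u_\zeta,u_\xi\rangle=\sum_{t\geq0}p_tc^t+o(1)=e^{-\theta^2(1-c)}+o(1),$$
and $1-c=|\xi-\zeta|^2/2$. \qed

\subsection*{Proof of Corollary~\ref{cor:spread}}
Suppose that $t$ flat vectors $\xi_1,\dots,\xi_t$ are at mutual distance at least $\theta^{-1/2}$ and satisfy $\bra{g_{\xi_i}}\rho\ket{g_{\xi_i}}\geq\kappa$. By Theorem~\ref{thm:structure}, their ground states have overlaps at most $\kappa/2$. Passing to the Gram matrix,
$$t\kappa\leq\Big\|\sum_i\ket{g_{\xi_i}}\bra{g_{\xi_i}}\Big\|\leq1+t\kappa/2,$$
so $t\leq2/\kappa$. Taking a maximal such family, we see that the event is covered by at most $2/\kappa$ balls of radius $\theta^{-1/2}$.

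Surface area is monotone under inclusion of convex bodies, so a ball of radius $\varrho$ covers at most a fraction $\varrho^{D-1}$ of the unit sphere. The probability is therefore at most $(2/\kappa)\theta^{-(D-1)/2}$. \qed

\subsection*{Proof of Theorem~\ref{thm:cover}}
A site that occurs in no term, no gate and no output can be ignored. This leaves $O(s)$ sites. Call the {\em layout} of a pair the dimensions of these sites, the supports of the terms, the wiring of the gates, and the list of output qubits. Up to relabelling there are $\exp(O(s\log s))$ layouts, so it suffices to treat one. We give two constructions of $\cN$, and use the smaller.

\smallskip
\emph{Finite strength.} Put $\tau'=\tau^2/16$. Round every term to a $(\tau'/s)$-net in operator norm, and every gate to a $(\tau'/s)$-net of channels in diamond norm. There are $(sJ)^{O(s)}$ rounded pairs $(\tilde H',\cD')$. For each of them choose a ground state $\psi$ of $\tilde H'$ and put $\cD'(\ket\psi\bra\psi)$ in $\cN$.

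Suppose $(\tilde H,\cD)$ rounds to $(\tilde H',\cD')$. Then $\langle\psi,\tilde H\psi\rangle\leq\tilde E+2\tau'$, so $\psi$ has weight at most $2\tau'$ on eigenvalues that are at least $\tilde E+1$. It is therefore within trace norm $2\sqrt{2\tau'}$ of a low state $\rho$, and
$$\|\cD(\rho)-\cD'(\ket\psi\bra\psi)\|_1\leq2\sqrt{2\tau'}+\tau'\leq\tau.$$

\smallskip
\emph{Arbitrary strength.} Let $\Delta=e^{O(s)}$ be the dimension of the space on which $\tilde H$ acts. Put $z=\tilde E-\tau/(4\Delta)$ and
$$\rho_z=\frac{(\tilde H-z)^{-1}}{\Tr(\tilde H-z)^{-1}}=\frac{\adj(\tilde H-z)}{f},\qquad f=\Tr\adj(\tilde H-z)>0.$$
The eigenvalues of $\tilde H$ that are at least $\tilde E+1$ contribute at most $\Delta$ to $\Tr(\tilde H-z)^{-1}$, and this trace is at least $4\Delta/\tau$. Since $\rho_z$ commutes with $\tilde H$, it is within trace norm $\tau/2$ of a low state.

Regard $z$, the entries of the terms, and the entries of the Choi matrices of the gates as $O(s)$ real variables. For every $n$-qubit Pauli string $\Sigma$,
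$$\Tr\big(\Sigma\,\cD(\rho_z)\big)=f_\Sigma/f,$$
where $f_\Sigma$ and $f$ are real polynomials of degree at most $\Delta+s$ in these variables. Consider the $e^{O(n)}$ polynomials $f_\Sigma-uf$, where $u$ runs over the multiples of $\tau2^{-n-1}$ in $[-1,1]$. If two pairs give these polynomials the same signs, then the Pauli expectations of their states $\cD(\rho_z)$ differ by at most $\tau2^{-n-1}$. By Parseval and Cauchy--Schwarz, the two states are then within trace norm $\tau/2$.

By Warren's theorem, in the form that allows zeros \cite{Warren,PR}, any $T\geq1$ real polynomials of degree at most $\delta\geq1$ in $v$ variables realize at most $(C'\delta T)^v$ sign vectors in $\{-,0,+\}^T$, where $C'$ is an absolute constant. Here this number is $\exp(O(s^2))$. For every sign vector that comes from a pair, put one corresponding state $\cD(\rho_z)$ in $\cN$. \qed

\subsection*{Proof of Theorem~\ref{thm:lower}}
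We may assume $\kappa\leq1$. Write $L=n^k\log n$. Take $C$ from Theorem~\ref{thm:cover} with $\tau=\kappa/2$, take $c_1$ from Corollary~\ref{cor:spread} with $\kappa/2$ in place of $\kappa$, and put $c_2=c_1/(2C)$. Call $(s,J)$ {\em small} if
$$s\min\{\log(sJ),s\}\leq c_2L.$$

Fix a small $(s,J)$ and its set $\cN$. If a pair of size at most $s$ and strength $J$ carries $g_\xi$ with fidelity $\kappa$, then $\bra{g_\xi}\rho\ket{g_\xi}\geq\kappa/2$ for some $\rho\in\cN$. The probability that $\xi$ is flat and this happens is at most $|\cN|e^{-c_1L}\leq e^{-c_1L/2}$.

Only integers $s\leq c_2L$ occur in a small $(s,J)$, and for each of them it suffices to consider the largest admissible $J\in[1,\infty]$. By a union bound and Lemma~\ref{lem:flat}, with probability $1-o(1)$ the vector $\xi$ is flat and every pair that carries $g_\xi$ with fidelity $\kappa$ satisfies
$$s^2>c_2L\qquad\text{and}\qquad s\log(sJ)>c_2L.$$
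If $s\leq n^k$, then $\log(sJ)\leq k\log(nJ)$, so $s>c_2L/(k\log(nJ))$. If $s>n^k$, then $s>L/\log(nJ)$ directly. \qed

\subsection*{Proof of Theorem~\ref{thm:upper}}
Rounding down, we may assume that $r$ is a power of two.

\smallskip
\emph{Step 1: addresses and angles.} Let $n'$ be the least power of two that exceeds $3n$. Let $P_1,\dots,P_{n'}$ list the $3n$ single-qubit Pauli operators, padded with copies of the identity. For an {\em address} $\alpha=(u_1,\dots,u_k)\in[n']^k$, put $P_\alpha=P_{u_k}\cdots P_{u_1}$. Every Pauli string of weight at most $k$ equals some $P_\alpha$. Choosing one address for each string, and giving the other addresses coefficient zero, we can write
$$H=\sum_\alpha h_\alpha\frac{P_\alpha+P_\alpha^*}2,\qquad h_\alpha\in[-\Lambda,\Lambda].$$

Write $\alpha$ as a string of $k\log_2n'$ bits. Let $p\in\{0,\dots,r-1\}$ be given by its first $\log_2r$ bits, and let $j$ be the rest, so that $\alpha=(p,j)$. Cut the string between consecutive $u_i$, and between $p$ and $j$. This produces at most $k+1$ {\em blocks}, each with at most $n'$ possible values. Each $u_i$ consists of one or two blocks, and each of $p$ and $j$ consists of at most $k$.

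Put $\beta=\lceil\log_2(4\pi\Lambda (n')^k/\eps)\rceil=O(\ell)$, and define
$$m_\alpha=\left\lfloor2^\beta\,\frac{\arccos(h_\alpha/\Lambda)}{2\pi}\right\rfloor,\qquad\phi_j=2\pi\sum_{p=0}^{r-1}m_{(p,j)}2^{-(p+1)\beta}.$$
Modulo $2\pi$, the angle $2^{p\beta}\phi_j$ is within $2\pi2^{-\beta}$ of $\arccos(h_{(p,j)}/\Lambda)$. Hence
\begin{equation}\label{eq:Hprime}
H':=\Lambda\sum_{\alpha=(p,j)}\cos(2^{p\beta}\phi_j)\frac{P_\alpha+P_\alpha^*}2\qquad\text{satisfies}\qquad\|H'-H\|\leq\eps/2.
\end{equation}

\smallskip
\emph{Step 2: registers.} The ancillas form an ordered list of registers:
\begin{enumerate}
\item a control register with values $c\in\{0,1\}$,
\item one register for each block of the address, in order,
\item $b=r\beta$ digit registers with values $d_0,\dots,d_{b-1}\in\{0,1,2\}$.
\end{enumerate}
A register may also be {\em blank}. A register with $w$ values uses $w$ qubits: blank is $0^w$, and the $v$th value is $1^v0^{w-v}$. There are $O(n+b)$ ancilla qubits in all.

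A string of ancilla bits is {\em valid} if every register has this form and the non-blank registers form an initial segment of the list. Validity is a conjunction of $O(n+b)$ implications between two bits. On valid strings, blankness of a register can be tested on one qubit, and a given value on at most two. Let $\cX$ be the set of valid strings, and let $o\in\cX$ be the all-zero string. Then
$$|\cX|\leq3(n'+1)^{k+1}4^b=2^{O(r\ell)}.$$

To each $x\in\cX$ we attach the $n$-qubit unitary
$$U(x)=e^{\ii t\phi_j}(P_{u_i}\cdots P_{u_1})^c.$$
Here $u_1,\dots,u_i$ are the entries of the address all of whose blocks are non-blank, and $t=\sum_h2^hd_h$ is summed over the non-blank digits. An empty product is $I$. If all digits are blank, the phase is $1$; otherwise the whole address is present, so $j$ is defined. In particular $U(o)=I$.

\smallskip
\emph{Step 3: moves.} We join valid strings by three kinds of moves $x\to y$, and record the {\em gate} $U(y)U(x)^{-1}$ of each.
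\begin{enumerate}
\item {\em Steps.} A register passes from blank to its first value, or a control or address register passes from one value to the next. The preceding register, if there is one, must be non-blank, and the following register, if there is one, must be blank. The gate is $I$ unless the register is the last block of some $u_i$. In that case it is $(P_{u'}P_u^{-1})^c$, where $u$ and $u'$ are the old and new values of $u_i$, and $P_u=I$ if the register was blank.
\item {\em Increments.} The digit $d_0$ passes from $0$ to $1$, or from $1$ to $2$. The gate is $e^{\ii\phi_j}$.
\item {\em Carries.} The pair $(d_h,d_{h+1})$ passes from $(2,e)$ to $(0,e+1)$, where $e\in\{0,1\}$. The gate is $I$.
\end{enumerate}

These moves are described by local {\em rules}. A rule replaces one bit pattern $x_0$ by another pattern $y_0$ on a fixed set of ancillas, and has a fixed gate on at most two of the $n$ qubits.

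The patterns of a step contain the bit that flips, its neighbours in the register, the first bit of the following register and, if the register was blank, the first bit of the preceding one. If the gate depends on $c$, or on the other block of $u_i$, the patterns also specify these values. The patterns of an increment contain the three bits of $d_0$ and specify $j$. The patterns of a carry contain the six bits of the two digits.

There are $O(n+b)$ rules for steps, $2(n')^k/r$ for increments and $O(b)$ for carries. Each involves at most $2k+4$ ancillas. A rule never changes the truth value of any implication defining validity, so it pairs valid strings with valid strings and invalid strings with invalid ones.

The resulting undirected graph on $\cX$ is connected. To see this, we show by induction on $h$ that non-blank digits $d_0,\dots,d_h$ can be set to zero without changing the later ones. For $h=0$, reverse the increments. In general, first clear $d_0,\dots,d_{h-1}$. As long as $d_h>0$, reverse a carry into $d_h$ and clear the earlier digits again. Once all non-blank digits are zero, reversed steps make the registers blank one after another, ending at $o$.

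\smallskip
\emph{Step 4: the history Hamiltonian.} Put $\lambda=\eps/(4\sqrt{|\cX|})$. To a rule $x_0\to y_0$ with gate $G$ we associate the term $R^*R$, where
$$R=I\otimes\bra{y_0}-G\otimes\bra{x_0}.$$
We make one exception. For the rule that takes the control register from blank to its first value, we replace $G=I$ by $\lambda I$. On $\cX$ this rule gives a single edge, and it is the only edge at $o$.

Let $H_0$ be the sum of these terms and of the projectors onto the violations of the implications defining validity. It is $(2k+6)$-local. It preserves the span of the invalid strings, and it is at least $1$ there.

Put $a(o)=1$ and $a(x)=\lambda$ for $x\neq o$. Any vector supported on valid strings can be written as $\Psi=\sum_xa(x)U(x)f(x)\otimes\ket x$, where the $f(x)$ are $n$-qubit vectors. Then
$$\langle\Psi,H_0\Psi\rangle=\lambda^2\sum_{\text{edges }xy}\|f(x)-f(y)\|^2.$$
By connectivity, the kernel of $H_0$ is the range of the isometry
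$$T\psi=Z^{-1/2}\sum_{x\in\cX}a(x)U(x)\psi\otimes\ket x,\qquad Z=1+\lambda^2(|\cX|-1).$$
Joining each $x$ to $o$ by a path and applying Cauchy--Schwarz, we find
$$\operatorname{dist}(\Psi,\ran T)^2\leq\lambda^2\sum_{x\neq o}\|f(x)-f(o)\|^2\leq|\cX|^2\langle\Psi,H_0\Psi\rangle.$$
So $H_0$ has gap at least $|\cX|^{-2}$. Moreover,
\begin{equation}\label{eq:idle}
\|T-T_0\|^2=2-2Z^{-1/2}\leq Z-1\leq\eps^2/16.
\end{equation}

\smallskip
\emph{Step 5: reading the coefficients.} For $0\leq p<r$, define a Hermitian operator $O_p$ on at most $2k+5$ ancillas as a product of three commuting factors. The first projects onto addresses that begin with $p$. The second exchanges the control values $0$ and $1$. The third exchanges the values $0$ and $1$ of the digit $d_{p\beta}$. The last two factors vanish on all other states of their registers.

Let $N_p\geq1$ be the number of valid states of the digit registers in which $d_{p\beta}=0$. Fix an address $\alpha=(p,j)$ and one of the $N_p$ states of the other digits. This leaves four valid strings $x$ on which $O_p$ is nonzero, one for each choice of $c$ and $d_{p\beta}$ in $\{0,1\}$. If $O_p\ket x=\ket y$, then $U(y)^*U(x)$ takes the four values
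$$e^{\pm\ii2^{p\beta}\phi_j}P_\alpha\qquad\text{and}\qquad e^{\pm\ii2^{p\beta}\phi_j}P_\alpha^*.$$
Summing over all these strings gives
$$T^*O_pT=\frac{2\lambda^2N_p}Z\sum_j\cos(2^{p\beta}\phi_j)\big(P_{(p,j)}+P_{(p,j)}^*\big).$$
Therefore the operator
$$H_1=\frac{\Lambda Z}{4\lambda^2}\sum_{p=0}^{r-1}\frac{O_p}{N_p}\qquad\text{satisfies}\qquad T^*H_1T=H'.$$
It has $r$ terms, and $v:=\|H_1\|\leq2^{O(r\ell)}$.

\smallskip
\emph{Step 6: perturbation.} Put
$$\Gamma=\frac{24(v+\Lambda)^2}\eps,\qquad H_2=\Gamma|\cX|^2H_0,\qquad\tilde H=H_2+H_1.$$
Then $\tilde H$ has the stated locality, number of terms and strength. The operator $H_2$ has kernel projector $Q=TT^*$ and gap at least $\Gamma$. By Weyl's inequality, $\tilde H$ has $2^n$ eigenvalues in $[-v,v]$, and all others are at least $\Gamma-v>v+\Lambda$. Let $\tilde Q$ be its spectral projector for $[-v,v]$.

For a unit vector $\Psi\in\ran\tilde Q$ we have $\|H_2\Psi\|\leq2v$. Hence
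$$\|(I-Q)\Psi\|\leq\delta:=2v/\Gamma\leq\eps/12\qquad\text{and}\qquad0\leq\langle\Psi,H_2\Psi\rangle\leq2v\delta.$$
Since $Q$ and $\tilde Q$ have the same rank, $T^*\tilde QT\geq1-\delta^2$. Thus
$$\tilde T=\tilde QT(T^*\tilde QT)^{-1/2}$$
is an isometry onto $\ran\tilde Q$, and $\|\tilde T-T\|^2=\|2-2(T^*\tilde QT)^{1/2}\|\leq2\delta^2$. With \eqref{eq:idle}, this proves (1). Next,
$$\|\tilde T^*\tilde H\tilde T-H'\|\leq\|\tilde T^*H_2\tilde T\|+\|\tilde T^*H_1\tilde T-T^*H_1T\|\leq6v\delta\leq\eps/2.$$
With \eqref{eq:Hprime}, this proves (2). Property (3) was shown above. \qed

\subsection*{Proof of Corollary~\ref{cor:gap}}
Apply Theorem~\ref{thm:upper} with $\Lambda=n^k$ and error $\eps'=\eps\min\{\gamma,1\}/10$. Let $E$ be the ground energy of $H$, and note that $E+\gamma\leq\Lambda$. By (2) and (3), the lowest $\operatorname{rank}P$ eigenvalues of $\tilde H$ are within $\eps'$ of $E$, and all others are at least $E+\gamma-\eps'$.

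Our simulator is $2\tilde H$. Its lowest $\operatorname{rank}P$ eigenvalues lie in an interval of length $4\eps'\leq\eps\gamma$, and the next one exceeds the smallest by at least $2\gamma-4\eps'\geq\gamma$. So $\tilde P=\tilde TP'\tilde T^*$, where $P'$ is the spectral projector of $\tilde T^*\tilde H\tilde T$ for its lowest $\operatorname{rank}P$ eigenvalues.

A unit vector $\psi\in\ran P'$ satisfies $\gamma\|(I-P)\psi\|\leq\|(H-E)\psi\|\leq2\eps'$. Since the ranks agree, $\|P'-P\|\leq2\eps'/\gamma$. By (1),
$$\big\|\tilde P-P\otimes\ket{0\cdots0}\bra{0\cdots0}\big\|\leq2\eps'+2\eps'/\gamma\leq\eps. \qed$$

\subsection*{Proof of Theorem~\ref{thm:main}}
For the lower bound, choose $\xi$ as in Theorem~\ref{thm:lower} with $\kappa=1-\eps^2$. By Theorem~\ref{thm:structure}, $H_\xi$ has the form \eqref{eq:H} and gap at least $1$. By Lemma~\ref{lem:decoder}, a gap-simulator of $H_\xi$ with $M$ terms gives a pair of size $M+O(n)$ that carries $g_\xi$ with fidelity $\kappa$. The $O(n)$ can be absorbed, because $n=o(\sqrt{n^k\log n})$.

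For the upper bound, use Corollary~\ref{cor:gap}, where now $\ell=\Theta(\log n)$. Let $C_0\geq1$ be a constant such that the strength there is at most $2^{C_0r\ell}$. If $\log_2J<C_0\ell$, then $H$ itself is a simulator with $n^k=O(n^k\log n/\log(nJ))$ terms. Otherwise $J\geq n$, and we take
$$r=\left\lfloor\min\left\{\frac{\log_2J}{C_0\ell},\ \sqrt{n^k/\ell}\right\}\right\rfloor\geq1.$$
The strength is then at most $J$, and the number of terms is
$$O(n^k/r+r\ell+n)=O\left(\frac{n^k\log n}{\log(nJ)}+\sqrt{n^k\log n}\right). \qed$$

\section{Conclusion}\label{sec:conclusion}
We end with three consequences and two questions.\\

\textbf{The Cost of Degree Reduction.} A simulator of bounded degree has $O(1)$ terms per site. By Theorem~\ref{thm:lower}, any such gap-simulator of a typical $H_\xi$, with polynomial strength and a localized encoding, has $\Omega(n^k)$ sites. The degree reduction of \cite{AZ}, and lattice simulators such as those of \cite{ZA}, must therefore use polynomially many more sites than the target has.\\

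\textbf{State Preparation.} A circuit acting on $\ket{0\cdots0}$ is a decoder for the Hamiltonian $\sum_i\ket1\bra1_i$ on the qubits that it uses. Hence preparing a typical $g_\xi$ with any fixed positive fidelity takes $\Omega(n^k)$ gates, even with ancillas and arbitrary two-qubit gates.\\

\textbf{Simulating the Whole Spectrum.} Theorem~\ref{thm:upper} reproduces all eigenvalues and eigenvectors of $H$, while Theorem~\ref{thm:lower} applies to anything that reproduces the ground state and the gap. In the worst case, and at constant precision, the two tasks thus need the same number of terms up to a constant factor, at every strength.\\

\textbf{Extremely Small Gaps.} Our diluters cover all gaps down to $\exp(-o(n^k))$. We do not know whether unbounded strength suffices for Hamiltonians whose gap is even smaller.\\

\textbf{Explicit Examples.} The Hamiltonians $H_\xi$ have a simple form, but their coefficients are random. An explicit family that needs $\Omega(n^k)$ terms would be of considerable interest. For the notion in Definition~\ref{def:carry}, it would also give a circuit lower bound for explicit states.

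\end{document}
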